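# Extremes of time series identify causal effects at ordinary values under hidden confounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that several heavy-tailed time series are driven by a hidden process of unknown dimension, dynamics and memory. Extremes have been used to decide which series causes which, and to estimate linear effects. We show that they determine nonlinear causal effects over the whole range of the data, including effects that are bounded or present only at ordinary values. No instrument or proxy is needed. If the shocks are heavy-tailed on both sides, a jump to an extreme followed by a return to a state $w$ acts in the limit as the intervention $\mathrm{do}(W_0=w)$. This gives an explicit identification formula for nonseparable models with feedback. If the shocks are heavy-tailed on one side, the recession from an extreme identifies every function of an additive autoregression whose feedback loops are linear above an unknown threshold. The tail indices are arbitrary, and the confounder may have the heaviest tail, provided that its extremes do not vanish abruptly. Finally, we prove that the most extreme returns in a single trajectory are asymptotically a randomized experiment. This yields a valid and consistent test of direct causal effects.

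**Keywords:** causal inference, hidden confounding, nonlinear time series, heavy tails, identifiability, natural experiments

## 1 Introduction

Most causal analyses of time series ask what would happen if the state of a system were set to a given value (Pearl, 2009). The predictive criterion of Granger (1969) answers this only when all common causes are measured, which is seldom the case in climate science, hydrology or finance. A hidden process with its own memory can create lagged dependence between series that have no effect on each other.

The known remedies give partial answers, restrict the hidden process, or call for extra variables. Constraint-based methods return an equivalence class of graphs (Gerhardus and Runge, 2020). Linear non-Gaussian autoregressions are generically identified when there are few hidden components (Geiger et al., 2015). Nonlinear models are identified when the hidden state is Markov and satisfies completeness conditions (Hu and Shum, 2012). Instrumental time series are another option (Thams et al., 2024).

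Heavy tails are a different source of information. Gnecco et al. (2021) proposed to treat extreme events as natural experiments, and Bodik, Pawlas and Paluš (2024) carried this idea to time series. Such an experiment seems to have an obvious limitation: it only tries extreme values of the cause. Bodik et al. note that their method can miss an effect that does not show in the extremes. They also single out a heavier-tailed confounder as the hardest case, and they ask for a rigorous test.

We show that the limitation disappears when the series has memory. A persistent series has to come back from each extreme, and it reaches ordinary values in a state that the extreme has randomized. This identifies the causal mechanism at ordinary values, without a model for the confounder.

The rest of this section reviews related work, explains the idea and fixes notation. Section 2 contains the two identification theorems. Section 3 gives counterexamples for weaker assumptions and treats longer delays. Section 4 concerns estimation and testing. Auxiliary results are in Appendix A and the proofs are in Appendix B.

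### 1.1 Existing work on extremes and hidden confounders

Bodik et al. (2024) study the causal tail coefficient
$$\Gamma_{X\to Y}(p)=\lim_{u\to1^-}\mathbb E\Big[\max_{0\le t\le p}F_Y(Y_t)\,\Big|\,F_X(X_0)>u\Big].$$
In their heavy-tailed autoregressions, and for large enough $p$, it equals one exactly when $X$ causes $Y$. This requires unbounded effects and an ordering of the tails.

Pasche et al. (2023) adjust the coefficient for observed confounders. Bodik and Pasche (2024) extend it to general time series and prove robustness to hidden confounders under tail conditions. Leimenstoll and Schienle (2026) treat unequal tail indices in linear models, using a proxy when the confounder is heavier. Bücher and Krali (2026) develop inference for the coefficient from independent data. These results concern the existence and direction of causal links. Engelke et al. (2025) and Bai et al. (2025) study interventions on the extreme scale.

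The closest work on effect sizes is Bodik and Thams (2026). They identify a linear effect from independent data by selecting extreme treatments for which an observed *safeguard* is not extreme. The quiet periods used below serve the same purpose, with the series acting as its own safeguard. Wang and Miao (2024) use extreme quantiles of the outcome when its error is additive and light-tailed. We know of no earlier result that obtains interventional laws at ordinary values from heavy-tailed shocks.

Several ingredients are classical. That an outlier under a heavy-tailed likelihood leaves the prior unchanged goes back to Dawid (1973) and O'Hagan (1979). Our results are a form of identification at infinity (Chamberlain, 1986; D'Haultfœuille and Maurel, 2013). The proof of Theorem 2 adapts the uniqueness of triangular transformations (Rosenblatt, 1952) and the control function argument (Newey et al., 1999).

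### 1.2 Motivating example and the main idea

Consider
$$X_t=\tfrac12X_{t-1}+U_t+\varepsilon^X_t,\qquad Y_t=\tfrac12Y_{t-1}+g(X_{t-1})+U'_t+\varepsilon^Y_t,$$
where $(U,U')$ is any bounded stationary hidden process and $g$ is bounded. Extremes of $X$ produce no extremes of $Y$, and regression confuses $g$ with the hidden process.

Let $\varepsilon^X_t$ have the Cauchy density $p$. Suppose that $X$ jumps to a very large value $X_{-1}=z$ and then falls to an ordinary value $X_0=x$. The likelihood of these two steps is
$$p\big(z-\tfrac12X_{-2}-U_{-1}\big)\,p\big(x-\tfrac12z-U_0\big).$$
Both arguments are far in the tails, so the product is nearly constant in $U$ and in $x$. The hidden process therefore keeps its stationary law, as if we had set $X_0=x$ ourselves. We call this pattern a *return*.

With Pareto shocks there are no returns, but there are *recessions*. After a jump to $z$, the series equals $2^{-t}z$ plus an ordinary fluctuation. Near time $\log_2z$ the first term is a shift of moderate size that is nearly independent of the hidden process. The difficulty is to use this shift when the dynamics at ordinary values are nonlinear and unknown.

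### 1.3 Preliminaries and notation

We write $|\cdot|$ for the maximum norm and $\|\cdot\|$ for the total variation norm. A function of $v$ is *negligible* if it is $O(v^{-N})$ for every $N$ as $v\to\infty$. A random vector is *light* if all its moments are finite. A *cone* is a set $\{vz:v>0,\ z\in B\}$, where $B$ is a compact box with nonempty interior that meets no coordinate hyperplane. The cone is *positive* if $B$ lies in the positive orthant.

A bounded density $p$ is *power-like at* $+\infty$ if, for large $x$, it is positive and continuously differentiable with $|p'(x)|\le Cp(x)/|x|$. The definition at $-\infty$ is the same. Student and Pareto tails of every index qualify. On a power-like side, for large $|x|$,
$$p(x)\ge c|x|^{-C},\qquad \frac{p(x+y)}{p(x)}=1+O\Big(\frac{|y|}{|x|}\Big)\quad\text{for }|y|\le |x|/2.\tag{1}$$

The following assumptions hold throughout. We observe $W=(W_t)_{t\in\mathbb Z}$ in $\mathbb R^d$. The hidden process $H=(H_t)$ takes values in an arbitrary Polish space, and $Z_t=Z(H_t)\in\mathbb R^d$ is its additive contribution. The shock $\varepsilon_t$ has independent coordinates with bounded densities $p_i$, and $p=\prod_ip_i$. The triple $(W,H,\varepsilon)$ is stationary, and $\varepsilon_t$ is independent of
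$$\mathcal G_{t-1}=\sigma(H;\ W_s,\varepsilon_s:s\le t-1).$$
The vectors $W_0,Z_0,\varepsilon_0$ have a finite moment of some order $\theta>0$. All functions denoted by $f$ are measurable and bounded by $C(1+|x|)^N$ for some $N\ge1$. We put $\eta_t=Z_t+\varepsilon_t$.

An intervention replaces the equations of the chosen variables by constants and keeps $H$ and $\varepsilon$.

## 2 Interventions from extremes

### 2.1 Models

We make no assumption on the dimension or the mixing rate of $H$. We restrict only the way in which its extremes end.

**Definition 1.** A stationary process $(V_t)$ is *spike-free* if there is $\delta\in(0,1)$ such that $\mathbb P(|V_0|>v,\ |V_t|\le v^\delta)$ is negligible for every $t\ge1$.

Every light process is spike-free. So is every nonnegative process with $V_{t+1}\ge aV_t-C$ for some $a>0$, whatever its tail index. This includes autoregressions with positive coefficients and Pareto noise. Finite sums of nonnegative spike-free processes are spike-free.

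**Definition 2 (Two-sided model).** Let
$$W_t=\Phi(W_{t-1},H_t)+\varepsilon_t,\qquad |\Phi(w,h)-f(w)-Z(h)|\le\Lambda(h)(1+|w|)^\beta,$$
where $\Phi$ is measurable and $\beta\ge0$. We say that $W$ follows the *two-sided model with cone* $\mathcal C$ if:

- each $p_i$ is power-like at $+\infty$ and at $-\infty$;
- $(Z_t)$ is spike-free and $\Lambda(H_0)$ is light;
- $f$ is *persistent*: for some $\kappa\in(\beta,1)$, we have $|f_i(z)|\ge|z|^\kappa$ for all $i$ and all large $z\in\mathcal C$.

The model is *additive* if $\Lambda=0$.

Feedback and effects of either sign are allowed. Apart from the displayed bound, the hidden process can interact with the state in any way.

**Definition 3 (One-sided model).** Let $W$ be ergodic and satisfy
$$W^i_t=\sum_{j=1}^d\sum_{l=1}^qf_{ijl}(W^j_{t-l})+Z^i_t+\varepsilon^i_t .$$
We say that $W$ follows the *one-sided model* if:

- each $p_i$ is power-like at $+\infty$, and the negative part of each $\eta^i_0$ is light;
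- the coordinates are partitioned into ordered blocks, with $f_{ijl}=0$ when $j$ lies in a later block than $i$;
- for $i,j$ in the same block $I$, we have $f_{ijl}=0$ for $l\ge2$ and $f_{ij1}(x)=a_{ij}x$ for $x\ge x^*$, where $A_I=(a_{ij})$ is nonnegative and irreducible with spectral radius in $(0,1)$;
- the input $V^I_t=\big(Z^i_t+\sum_{j\notin I}\sum_lf_{ijl}(W^j_{t-l})\big)_{i\in I}$ of each block is spike-free.

The blocks are the groups of series linked by feedback, and intercepts are absorbed in $Z$. The blocks, their order and the threshold $x^*$ are unknown. Within a block the functions are arbitrary below $x^*$. Between blocks they need not be linear anywhere.

### 2.2 Causal effects

For $\gamma>0$ and $L\in\mathbb N$, let
$$\mathcal E=\{|W_t|\le|W_{-1}|^\gamma\ \text{ for }t=-2\text{ and }t=1,\dots,L\}$$
be the event that the series is quiet before and after a return.

**Theorem 1.** *Let $W$ follow the two-sided model with cone $\mathcal C$, and let $K\subset\mathbb R^d$ be compact. There are $\gamma_0>0$ and $L_0\ge1$ with the following property. For $\gamma\in(0,\gamma_0]$ and $L\ge L_0$, there are $\rho>0$ and a version of the conditional law such that*
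$$\sup_{w\in K}\Big\|\,\mathbb P\big((W_t)_{t\ge1}\in\cdot\mid W_{-1}=z,\,W_0=w,\,\mathcal E\big)-\mathbb P\big((W_t)_{t\ge1}\in\cdot\mid\mathrm{do}(W_0=w)\big)\Big\|=O(|z|^{-\rho})$$
*as $z\to\infty$ in $\mathcal C$.*

The first law involves only observed variables. The second is the law of the entire future after an intervention, with the hidden process in its stationary regime.

**Consequence 1.** *Suppose that two two-sided models with the same cone give the same law of $W$. Then they give the same law of $(W_t)_{t\ge1}$ under $\mathrm{do}(W_0=w)$ for almost every $w\in\mathbb R^d$. If both models are additive, their functions $f$ differ by a constant almost everywhere.*

In the additive case the disturbances $\eta_t=W_t-f(W_{t-1})$ can thus be read from the path, up to a constant that cancels. An observed trajectory can then be replayed under partial or sustained interventions, so counterfactuals are identified as well.

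The second theorem covers series that cannot fall abruptly, such as river discharges.

**Theorem 2.** *Suppose that two one-sided models, with functions $f_{ijl}$ and $\tilde f_{ijl}$, give the same law of $W$. Then $f_{ijl}(W^j_0)-\tilde f_{ijl}(W^j_0)$ is almost surely constant for all $i,j,l$.*

Thus the causal graph, the delays and all response functions are identified over the whole range of the data. No completeness condition or deconvolution is involved.

The proofs are in Appendix B. The idea for Theorem 2 is that the high part of a recession shows the disturbance process for an arbitrarily long time, and so reveals its law. Two models must then agree on the way down. At the first point where they disagreed, a finite measure would be invariant under a nonzero translation.

**Example 1.** Let $U$ be hidden and
$$\begin{aligned}U_t&=\tfrac12U_{t-1}+\varepsilon^U_t,\\ X_t&=\tfrac12X_{t-1}+\tfrac12U_{t-1}+\varepsilon^X_t,\\ Y_t&=\tfrac12Y_{t-1}+\tfrac12U_{t-1}+g(X_{t-l})+\varepsilon^Y_t,\end{aligned}$$
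with Pareto shocks of any three indices. Let $g$ be bounded, or nonnegative and polynomially bounded with $g(x)\ge x^c$ for some $c>0$ and all large $x$. Neither $U$ nor $X$ can lose more than half of its value in one step. Hence both inputs are spike-free, and Theorem 2 applies.

The case $g(x)=x/2$, $l=1$, with $U$ heaviest, is Example 3 of Bodik et al. (2024). There the causal tail coefficient equals one in both directions.

## 3 Properties and extensions

### 3.1 Common causes that cannot be removed

Consequence 1 fails if we drop heavy tails, spike-freeness or persistence. The first example is a dynamic version of an ambiguity known from Hoyer et al. (2008).

**Example 2.** Let $e,e',e''$ be independent iid sequences and let $a,a'\in(0,1)$. Put
$$U_t=aU_{t-1}+e_t,\quad U'_t=a'U'_{t-1}+e'_t,\quad X_t=U_t+U'_t,\quad Y_t=\tfrac12Y_{t-1}+U'_{t-1}+e''_t.$$
If $U'$ is the hidden process, then $X_t=aX_{t-1}+(U'_t-aU'_{t-1})+e_t$, and $X$ has no effect on $Y$. If $U$ is the hidden process, the same series satisfy
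$$X_t=a'X_{t-1}+(U_t-a'U_{t-1})+e'_t,\qquad Y_t=\tfrac12Y_{t-1}+X_{t-1}-U_{t-1}+e''_t,$$
and the effect has slope one.

With Gaussian noise, both models meet every condition of Definition 2 except power-like tails. With Cauchy noise, they meet every condition except spike-freeness. In particular, two-sided heavy-tailed autoregressive confounders cannot all be admitted.

**Example 3.** Let $B_t$ be fair signs, $T_t$ uniform on $[0,1]$, and the shocks Cauchy, all independent. Put $X_t=B_t+\varepsilon^X_t$ and $b(x)=\mathbb E[B_0\mid X_0=x]$. For $c\in[0,1/4]$ let
$$Y_t=\tfrac12Y_{t-1}+\mathbf 1\big\{T_t\le\tfrac12+c\,(B_{t-1}-b(X_{t-1}))\big\}+\varepsilon^Y_t .$$
Given the path of $X$, the indicators are independent and fair for every $c$. So the law of $(X,Y)$ does not depend on $c$. Under $\mathrm{do}(X_0=x)$, however, the next indicator has mean $\frac12-c\,b(x)$. Only the persistence of $X$ is missing here.

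### 3.2 Longer delays

Theorem 2 already allows unknown delays between blocks. With two-sided shocks and a light confounder, all delays can be arbitrary.

**Theorem 3.** *Fix a cone $\mathcal C$. Consider the models $W_t=\sum_{l=1}^qf_l(W_{t-l})+Z_t+\varepsilon_t$ in which each $p_i$ is power-like at both ends, $Z_0$ is light, and $f_1$ is persistent on $\mathcal C$ with $\beta=0$. In this class the law of $W$ determines each $f_l:\mathbb R^d\to\mathbb R^d$ almost everywhere, up to an additive constant.*

## 4 Estimation and testing

### 4.1 Returns as a randomized experiment

Let $W_1,\dots,W_n$ come from the two-sided model. Fix a compact box $K$ with nonempty interior, and $\gamma,L$ as in Theorem 1. Let $\mathcal T_n$ be the set of multiples of $L+2$ in $[3,n-L]$.

**Definition 4.** A time $t\in\mathcal T_n$ is a *return* if $W_{t-1}\in\mathcal C$, $W_t\in K$, and $|W_s|\le|W_{t-1}|^\gamma$ for $s=t-2,t+1,\dots,t+L$. The *return sample* $(w_r,y_r)_{r\le k}$ consists of the pairs $(W_t,W_{t+1})$ at the $k$ returns with the largest $|W_{t-1}|$. It is defined arbitrarily if there are fewer than $k$ returns.

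We compare it with a *randomized experiment*. Independently of $H$, draw times $t_1,\dots,t_k$ from $\mathcal T_n$ without replacement, states $w_r$ uniformly from $K$, and fresh shocks $\varepsilon^*_r$. Record $w_r$ and $y_r=\Phi(w_r,H_{t_r+1})+\varepsilon^*_r$.

**Theorem 4.** *There is $c>0$ such that, if $k\to\infty$ and $k=O(n^c)$, the total variation distance between the laws of the return sample and of the randomized experiment tends to zero.*

*If $H$ is also absolutely regular at some polynomial rate, then for a smaller $c$ the same holds with the experiment replaced by $k$ iid pairs $(w,y)$. Here $w$ is uniform on $K$ and, given $w$, the vector $y$ has the law of $W_1$ under $\mathrm{do}(W_0=w)$.*

The first statement needs no mixing assumption. By the second, every regression estimator for randomized data can be applied to the return sample. It keeps its rate in $k$ and its limit law, and the associated confidence sets keep their asymptotic coverage. Any $k=n^{o(1)}$ tending to infinity is admissible, so $c$ need not be known.

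### 4.2 Testing

Consider the hypothesis that series $j$ has no direct effect on series $i$ on $K$:
$$\mathsf H_0:\quad\Phi_i(w,h)\text{ does not depend on }w^j\text{ for }w\in K.$$
Let $F_j$ be the uniform distribution function on the $j$th side of $K$, and put
$$T=\sup_{x,y}\Big|\frac1k\sum_{r=1}^k\big(\mathbf 1\{w^j_r\le x^j\}-F_j(x^j)\big)\,\mathbf 1\{w^{-j}_r\le x^{-j},\ y^i_r\le y\}\Big|.$$
Let $T^*$ be the same statistic after the $w^j_r$ have been redrawn independently from $F_j$. We reject if $\mathbb P(T^*\ge T\mid\text{data})\le\alpha$, where $\alpha\in(0,1)$. This is the conditional randomization test of Candès et al. (2018). It requires the assignment law to be known, and Theorem 4 supplies that law.

**Consequence 2.** *Under the conditions of the first part of Theorem 4, the test has asymptotic level at most $\alpha$. Under those of the second part, its power tends to one unless the law of $W^i_1$ under $\mathrm{do}(W_0=w)$ is, almost everywhere on $K$, a function of $w^{-j}$ alone.*

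These are large-sample guarantees, and returns are rare. For two series with Cauchy shocks and linear $f$, a return from above level $v$ has probability of order $v^{-6}$. We make no claim about performance in samples of moderate size.

## 5 Conclusion

In a persistent heavy-tailed time series, extreme events carry the information of an experiment conducted at ordinary values. This identifies nonlinear causal effects under confounders of unknown structure and arbitrary tail index, as long as the confounder is spike-free.

Several questions remain open. Recessions are far more common than returns, so an estimator based on Theorem 2 should be more useful in practice than the one in Section 4. The optimal rates are unknown. We also do not know whether the linear tails within blocks are needed in Theorem 2, or what survives when the observed series act on the hidden process.

## Appendix A Auxiliary propositions

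**Lemma 1.**

(a) *If $c_n$ are constants and $Y+c_n$ converges in law, then $c_n$ converges to the unique $c$ for which $Y+c$ has the limit law.*

(b) *If $(R,Y+g(R))$ and $(R,Y+g'(R))$ have the same law, then $g(R)=g'(R)$ a.s.*

(c) *A finite measure on $\mathbb R^k\times\mathbb R^k$ that is invariant under $(a,b)\mapsto(a,b-a)$ is carried by $\{a=0\}$.*

(d) *Let $Y_n$ and $Y$ have densities with a common bound. If $Y_n\to Y$ in probability on an event, then $g(Y_n)\to g(Y)$ in probability on that event for every measurable $g$.*

*Proof.* No probability law is invariant under a nonzero translation. This gives (a), since tightness makes $(c_n)$ bounded. Applied to the law of $Y$ given $R$, it gives (b). In (c), the set $\{a\ne0,|b|\le M\}$ has the same mass as $\{a\ne0,|b-na|\le M\}$, and the latter mass tends to zero. For (d), Lusin's theorem gives a continuous function that equals $g$ outside a set of arbitrarily small Lebesgue measure. ∎

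**Proposition 1.** *Let $p$ be a product of bounded densities $p_i$, and let $u=v^{\kappa'}$ with $0<\kappa'<\kappa$. Let $y$ satisfy $v^\kappa\le|y_i|\le Cv^N$, with $p_i$ power-like on the side of $y_i$. There is $N_0$, depending only on $p$ and $N$, such that for large $v$, every random vector $S$ and every event $E$, the weight $r=\mathbf 1_E\,p(y-S)/p(y)$ satisfies*
$$\mathbb E|r-1|\le C'\big(v^{\kappa'-\kappa}+\mathbb P(E^c)+v^{N_0}\,\mathbb P(E,\ |S|>2u)\big).$$

*Proof.* On $E\cap\{|S|\le2u\}$, (1) gives $r=1+O(u/v^\kappa)$. On $E^c$ we have $r=0$. Everywhere, $r\le\sup p/p(y)=O(v^{N_0})$ by (1). ∎

We use this together with the fact that $r\,d\mathbb P/\mathbb Er$ is within $2\,\mathbb E|r-1|$ of $\mathbb P$ in total variation.

For the next result, fix a block $I$ of a one-sided model. Write $X=W^I$, $A=A_I$ and $V=V^I$, so that
$$X_t=f(X_{t-1})+R_t,\qquad R_t=V_t+\varepsilon^I_t,\qquad f(x)=Ax\ \text{ on }\ \mathcal U=[x^*,\infty)^I.\tag{2}$$
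Only $H$ and earlier blocks enter $V$. Hence $\varepsilon^I_t$ is independent of $\big((R_k)_{k<t},V_t,(R_k)_{k>t}\big)$.

By the Perron–Frobenius theorem, $A\mathbf e=\lambda\mathbf e$ for some $\lambda\in(0,1)$ and a positive vector $\mathbf e$. It follows that $|A^kx|\le C\lambda^k|x|$. Put $\xi_t=\sum_{k\ge0}A^kR_{t-k}$.

**Proposition 2 (Recession from infinity).** *Let $s>0$ and $|z_h-s\lambda^{-h}\mathbf e|\le1$ for $h\in\mathbb N$. Let $(X^h_t)_{t\ge-h}$ solve (2) with $X^h_{-h}=z_h$.*

(a) *There is a solution $(X^{(s)}_t)_{t\in\mathbb Z}$ of (2) that equals $s\lambda^t\mathbf e+\xi_t$ and lies in $\mathcal U$ for all sufficiently negative $t$. Each $X^{(s)}_t$ is a function of $(R_k)_{k\le t}$ and has a density. Almost surely, for all large $s$, the formula holds for every $t\le0$.*

(b) *$X^h_t\to X^{(s)}_t$ in probability for each $t$, and $\lim_{k}\liminf_h\mathbb P(X^h_t\in\mathcal U\text{ for }-h\le t\le-k)=1$.*

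(c) *For each $k$, the law of $(X^h_t)_{t\ge-k}$ converges in total variation to that of $(X^{(s)}_t)_{t\ge-k}$.*

*Proof.* The process $R$ is stationary with a finite moment of some positive order, and so is $\xi$. By the Borel–Cantelli lemma, $\lambda^h|\xi_{-h}|\to0$ a.s. Let $t_0$ be the largest integer $t_0\le0$ such that
$$|\xi_t|+|x^*|\le\tfrac12s\lambda^t\min_i\mathbf e_i\quad\text{for all }t\le t_0 .$$
For $t\le t_0$, the sequence $s\lambda^t\mathbf e+\xi_t$ lies in $\mathcal U$ and solves (2). Continue it forward by (2) to define $X^{(s)}$.

For every large $n$, this is also the solution started at time $-n$ from $s\lambda^{-n}\mathbf e+\xi_{-n}$. Hence $X^{(s)}_t$ depends only on $(R_k)_{k\le t}$. Because of the independent summand $\varepsilon^I_t$, the vectors $X^{(s)}_t$ and $X^h_t$, $t>-h$, have densities with a common bound. Also $t_0=0$ for large $s$. This proves (a).

The linear recursion started from $z_h$ has the solution
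$$s\lambda^t\mathbf e+\xi_t+A^{t+h}\big(z_h-s\lambda^{-h}\mathbf e-\xi_{-h}\big).$$
The last term is at most $C\lambda^t\cdot\lambda^h(1+|\xi_{-h}|)$ in norm. So, for large $h$, this solution lies in $\mathcal U$ for $-h\le t\le t_0$ and coincides there with $X^h$. This gives the second claim of (b), and shows that $X^h_{-k}\to X^{(s)}_{-k}$ a.s. on $\{t_0\ge-k\}$. Lemma 1(d) carries the convergence to all later times. Letting $k\to\infty$ proves (b).

For (c), condition on $f(X^h_{-k-1})$, $f(X^{(s)}_{-k-1})$, $V_{-k}$ and $(R_t)_{t>-k}$. The conditional laws of $X^h_{-k}$ and $X^{(s)}_{-k}$ are translates of the density of $\varepsilon^I_{-k}$. The difference of the two shifts tends to zero in probability by (b). Translation is continuous in $L^1$, and the rest of each path is the same function of its value at $-k$ and of $(R_t)_{t>-k}$. ∎

## Appendix B Proofs

### Proof of Theorem 1

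Let $\Xi=(H,(W_t)_{t\le-2},(\varepsilon_t)_{t\ge1})$, which is independent of $(\varepsilon_{-1},\varepsilon_0)$. Let $(W^w_t)_{t\ge0}$ be the path under $\mathrm{do}(W_0=w)$. It is a function of $\Xi$ and $w$, and the observed future is obtained by inserting $w=W_0$.

Put $v=|z|$, $m=v^\gamma$ and $\varphi(z)=p(z)p(-f(z))$. Define
$$E=\{|W_{-2}|\le m,\ |W^w_t|\le m\text{ for }1\le t\le L\},$$
$$r(z,w)=\mathbf 1_E\,\frac{p\big(z-\Phi(W_{-2},H_{-1})\big)\,p\big(w-\Phi(z,H_0)\big)}{\varphi(z)} .$$
The numerator is the density of $(W_{-1},W_0)$ given $\Xi$. By Bayes' formula, the law of $\Xi$ given $W_{-1}=z$, $W_0=w$ and $\mathcal E$ has density $r/\mathbb Er$ with respect to its unconditional law. It is therefore enough to prove
$$\sup_{w\in K}\mathbb E|r(z,w)-1|=O(v^{-\rho}).\tag{3}$$

We apply Proposition 1 in $\mathbb R^{2d}$, with $\kappa'\in(\beta,\kappa)$ and
$$y=(z,-f(z)),\qquad S=\big(\Phi(W_{-2},H_{-1}),\ \Phi(z,H_0)-f(z)-w\big).$$
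Let $\delta$ be as in Definition 1 for $Z$. Choose $\gamma_0$ with $(N+1)\gamma_0<\delta\kappa'$ and $\gamma_0<\kappa'-\beta$.

By induction on $t$ and the Cauchy–Schwarz inequality, $W^w_t$ has a moment of some positive order that is bounded over $w\in K$. Hence $\mathbb P(E^c)$ is bounded by a negative power of $v$, uniformly in $w$.

Outside an event of negligible probability, which does not depend on $w$, the following two statements hold:

- $\Lambda(H_t)\le m$ for $-1\le t\le L$;
- if $\max(|Z_{-1}|,|Z_0|)>u$, then $|Z_t|>u^\delta$ for $1\le t\le L$.

The first statement gives, for $|x|\le m$ and $-1\le t\le L$,
$$|\Phi(x,H_t)-Z_t|=O(m^{N+1})=o(u^\delta),\qquad|\Phi(z,H_0)-f(z)-Z_0|=O(mv^\beta)=o(u).$$
So on $E$, for large $v$, the inequality $|S|>2u$ forces $\max(|Z_{-1}|,|Z_0|)>u$. By the second statement, each of the shocks $\varepsilon_t=W^w_t-\Phi(W^w_{t-1},H_t)$, $1\le t\le L$, then exceeds $u^\delta/2$ in norm. These shocks are independent, so
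$$\mathbb P(E,\ |S|>2u)=O(u^{-\delta\theta L}).$$
Take $L_0$ with $\kappa'\delta\theta L_0\ge N_0+1$. Then (3) follows from Proposition 1. ∎

### Proof of Consequence 1

Choose $\gamma$ and $L$ admissible for both models. The measure $\mathbb P(W_{-1}\in dz,W_0\in dw,\mathcal E)$ has density $\varphi(z)\,\mathbb Er(z,w)$, which is positive for $w\in K$ and large $z\in\mathcal C$. The two versions of the conditional law therefore agree for Lebesgue almost all such $(z,w)$. By Fubini's theorem, for almost every $w\in K$ they agree along a sequence $z\to\infty$. Theorem 1 gives the first claim, since $K$ is arbitrary.

In the additive case, $f(w)+\eta_1$ and $\tilde f(w)+\tilde\eta_1$ have the same law for almost every $w$. At most one translation maps the law of $\eta_1$ to that of $\tilde\eta_1$. ∎

### Proof of Theorem 2

Tildes refer to the second model. We may take the same $q$ and $x^*$ in both. Put $D_{ijl}=f_{ijl}-\tilde f_{ijl}$. The disturbances of either model are functions of the path, and they are related by
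$$\tilde\eta^i_t=\eta^i_t+\sum_{j,l}D_{ijl}(W^j_{t-l}).\tag{4}$$

**Step 1: the blocks and the matrices $A_I$ agree.** Fix $i,j$. Let $E$ be the event that $W_{-q},\dots,W_{-1}$, the $W^k_0$ with $k\ne j$, $W^j_0-\varepsilon^j_0$ and $\eta_1$ are all bounded by $M$. These variables are jointly independent of $\varepsilon^j_0$, and $\mathbb P(E)>0$ for large $M$. On $E$, (4) gives $\tilde\eta^i_1\le D_{ij1}(W^j_0)+C$.

For $b>0$ let $B_v=\{x\in[v,2v]:D_{ij1}(x)<-bv\}$. By (1),
$$\mathbb P(\tilde\eta^i_1<C-bv)\ge\mathbb P(E,\ W^j_0\in B_v)\ge c\,v^{-C}\,\mathrm{Leb}(B_v).$$
The left side is negligible, so $\mathrm{Leb}(B_v)\to0$. Using this also with the models exchanged, we obtain
$$\mathrm{Leb}\{x\in[v,2v]:|D_{ij1}(x)|>bv\}\to0\quad\text{for every }b>0.\tag{5}$$

Let $i,j$ belong to a block $I$ of the first model, with $a_{ij}>0$. By (5), $\tilde f_{ij1}\ne0$. So in the second model, $j$ is not in a later block than $i$. By irreducibility, $I$ lies within one block of the second model. By symmetry the partitions agree, though their orders may differ. Then (5) gives $A_I=\tilde A_I$.

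**Step 2: a jump of one block is an intervention.** Fix a block $I$ and use the notation of (2). Let $Q_z$ and $\tilde Q_z$ be the laws of the whole path $W$ under $\mathrm{do}(X_0=z)$ in the two models. With $v=|z|$ and $m=v^\gamma$, let $P_z$ be the observed conditional law of $W$ given
$$X_0=z,\qquad|X_{-1}|\le m,\qquad|X_t-AX_{t-1}|\le m\quad(1\le t\le L).$$

Let $z$ be large in a positive cone. The last condition is then equivalent to $|R_t|\le m$ for $1\le t\le L$, because either condition keeps $X_t=A^tz+O(m)$ in $\mathcal U$.

The variables $X_{-1}$, $V_0$ and $(R_t)_{t\ge1}$ are functions of
$$\Xi=\big(H,(W_t)_{t\le-1},(\varepsilon^j_0)_{j\notin I},(\varepsilon_t)_{t\ge1}\big),$$
which is independent of $\varepsilon^I_0$. By Bayes' formula, the conditioning reweights $\Xi$ by the weight of Proposition 1 with
$$y=z,\qquad S=f(X_{-1})+V_0,\qquad E=\{|X_{-1}|\le m,\ |R_t|\le m\text{ for }1\le t\le L\}.$$

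Take $\kappa=2/3$, $u=v^{1/2}$ and $N\gamma<\delta/2$, where $\delta$ is as in Definition 1 for $V$. The moment assumption bounds $\mathbb P(E^c)$ by a negative power of $v$. On $E$, the inequality $|S|>2u$ forces $|V_0|>u$. Outside an event of negligible probability, it then forces $|\varepsilon^I_t|=|R_t-V_t|>u^\delta/2$ for $1\le t\le L$. For large $L$, Proposition 1 gives $\|P_z-Q_z\|\to0$. The same holds in the second model, with common $\gamma$ and $L$.

The two versions of $P_z$ agree for almost every large $z$. An event of stationary probability one has $P_z$-probability one for almost every large $z$. Hence
$$\|Q_z-\tilde Q_z\|\to0,\qquad Q_z(G)\to1\ \text{ whenever }\ \mathbb P(W\in G)=1.\tag{6}$$
Here and below, $z\to\infty$ in any positive cone and outside a Lebesgue null set. We use (6) for finitely many events $G$, and we choose the points $z_h$ of Proposition 2 outside the corresponding null sets. By stationarity, $(X^h_{t-h})_{t\ge0}$ has the law of $(X_t)_{t\ge0}$ under $Q_{z_h}$.

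**Step 3: the dynamics within a block agree.** Under $Q_z$, the sequence $R_t=X_t-f(X_{t-1})$, $t\ge1$, has its stationary law $\mu$. Under $\tilde Q_z$, the sequence $\tilde R_t=X_t-\tilde f(X_{t-1})$ has its stationary law $\tilde\mu$. On any fixed time interval the path stays in $\mathcal U$ with probability tending to one, and there $R=\tilde R$. So (6) gives $\mu=\tilde\mu$.

Let $D=f-\tilde f$, which vanishes on $\mathcal U$, and let $\tau=\inf\{t\ge0:D(X_t)\ne0\}$. On $\{\tau<\infty\}$ define
$$\Psi=\big(D(X_\tau),\ X_{\tau+1}-f(X_\tau)\big).$$
Let $\nu_z$ be the law of $\Psi$ under $Q_z$, restricted to $\{\tau<\infty\}$.

Run both recursions from $z$ with the same input sequence of law $\mu$. The two paths coincide up to and including time $\tau$. At time $\tau+1$, the second equals the first minus $D(X_\tau)$. The law of $\Psi$ under $\tilde Q_z$ is thus the image of $\nu_z$ under $(a,b)\mapsto(a,b-a)$. By (6), the distance between $\nu_z$ and this image tends to zero.

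By Proposition 2(b) and (c), $\nu_{z_h}$ converges in total variation to the corresponding measure $\nu$ for $X^{(1)}$. The latter is well defined because $X^{(1)}$ lies in $\mathcal U$ in the remote past. So $\nu$ is invariant under $(a,b)\mapsto(a,b-a)$. It is carried by $\{a\ne0\}$, and Lemma 1(c) gives $\nu=0$. That is, $Q_{z_h}(\tau<\infty)\to0$.

If $\mathbb P(D(X_0)\ne0)$ were positive, ergodicity would give $\mathbb P(\tau<\infty)=1$, contradicting (6). Hence $R=\tilde R$ almost surely under the stationary law.

**Step 4: the effects between blocks agree.** For a block $J$, let $\Delta^J_t\in\mathbb R^d$ have coordinates $\sum_{j\in J}\sum_lD_{ijl}(W^j_{t-l})$. Call $J$ *settled* if $\Delta^J_0$ is almost surely constant. Suppose that some block is not settled, and let $I$ be the last such block in the order of the first model. Write $X=W^I$ and $\Delta^I_t=\sum_lD_l(X_{t-l})$.

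In the first model, an intervention on $X_0$ leaves the earlier blocks unchanged. By (6), with $Q_z$-probability tending to one, the terms $\Delta^J_t$ of the later blocks keep their constant values at all times, and $\tilde R=R$. On this event, (4) reads
$$(\tilde R_t,\tilde\eta_t)=\Big(R_t,\ \zeta_t+\sum_{l=1}^qD_l(X_{t-l})\Big),\qquad t\ge1.\tag{7}$$
Here $\zeta_t$ is the sum of $\eta_t$, the terms of the earlier blocks and those constants. The process $(R,\zeta)$ is stationary and is not changed by the intervention.

Under $\tilde Q_z$, the left side of (7) has its stationary law. By (6), the law under $Q_z$ of the whole sequence on the right converges in total variation to that stationary law.

We first show by induction on $l$ that $D_l(z)$ has a limit $c_l$ as $z\to\infty$, the same for all positive cones. Take $t=l$ in (7). For $k<l$, the vector $X_{l-k}=A^{l-k}z+O_{\mathbb P}(1)$ has a density and tends to infinity in a positive cone. So $D_k(X_{l-k})\to c_k$ in probability. The terms with $k>l$ do not depend on $z$. The remaining term is the constant $D_l(z)$, and it converges by Lemma 1(a). Put $c=\sum_lc_l$.

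Now take $z=z_h$ and shift time by $h$. By Proposition 2(b) and Lemma 1(d), $\sum_lD_l(X^h_{-l})$ converges in probability to $\Delta^{(s)}_0$, where
$$\Delta^{(s)}_t=\sum_lD_l(X^{(s)}_{t-l}).$$
Passing to the limit in the finite-dimensional laws of (7), we find that
$$\big((R_t)_{t\in\mathbb Z},\ \zeta_0+\Delta^{(s)}_0\big)$$
has the stationary law of $((\tilde R_t)_{t\in\mathbb Z},\tilde\eta_0)$ for every $s>0$.

The variable $\Delta^{(s)}_0$ is a function of $R$. Lemma 1(b) therefore gives $\Delta^{(s)}_0=\Delta^{(s')}_0$ a.s. for all $s,s'$. By Proposition 2(a), $\Delta^{(s')}_0\to c$ in probability as $s'\to\infty$. Hence $\Delta^{(s)}_0=c$ a.s. for every $s$. A time shift by $t$ replaces $s$ by $s\lambda^t$, so $\Delta^{(s)}_t=c$ a.s. for all $t$.

Proposition 2(c) now gives $Q_{z_h}(\Delta^I_t=c\text{ for all }t\ge h)\to1$. But $I$ is not settled, so by ergodicity $\Delta^I_t\ne c$ for infinitely many $t>0$, almost surely under the stationary law. This contradicts (6). Hence all blocks are settled.

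**Step 5: the individual functions agree.** We now know that $\sum_{j,l}D_{ijl}(W^j_{-l})$ is a.s. constant. Fix $j$ and write $W^j_{-1}=Y+\varepsilon^j_{-1}$. Then $D_{ij1}(Y+\varepsilon^j_{-1})=Y'$ a.s., where $Y'$ is the constant minus all other terms. The pair $(Y,Y')$ is independent of $\varepsilon^j_{-1}$.

The density $p_j$ is positive on a right half-line. So, for almost every value of $(Y,Y')$, the function $D_{ij1}$ equals $Y'$ almost everywhere on a right half-line. Any two such half-lines overlap, and hence $Y'$ is a.s. constant. Thus every term of lag one is a.s. constant. Remove these terms and repeat the argument for lags $2,\dots,q$. ∎

### Proof of Theorem 3

Condition on $W_{-1}=z$, $W_0=w$ and $E=\{|W_t|\le|z|^\gamma\text{ for }-q-1\le t\le-2\}$. As in the proof of Theorem 1, this reweights $\Xi$ by the weight of Proposition 1, now with $y=(z,-f_1(z))$ and
$$S=\Big(\sum_{l\ge1}f_l(W_{-1-l})+Z_{-1},\ \ \sum_{l\ge2}f_l(W_{-l})+Z_0-w\Big).$$
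For small $\gamma$, the probability $\mathbb P(E,|S|>2u)$ is negligible because $Z_0$ is light. So the conditional law of the path is within $o(1)$ of its law $Q_{z,w}$ under $\mathrm{do}(W_{-1}=z,W_0=w)$.

Take two models with the same observed law. For almost every $w$, we have $\|Q_{z,w}-\tilde Q_{z,w}\|\to0$ as $z\to\infty$ in $\mathcal C$ outside a null set. Put $D_l=f_l-\tilde f_l$ and $D_{q+1}=0$. Suppose that $D_1,\dots,D_{l-1}$ are constant almost everywhere.

Under $\tilde Q_{z,w}$, the disturbance $\tilde\eta_l$ has its stationary law. Under $Q_{z,w}$, the vectors $W_1,\dots,W_{l-1}$ have densities, so
$$\tilde\eta_l=Y+D_l(w)+D_{l+1}(z),\qquad Y=\eta_l+\text{const}+\sum_{k\ge l+2}D_k(W_{l-k}).$$
The law of $Y$ depends on neither $z$ nor $w$. By Lemma 1(a), $D_l(w)+D_{l+1}(z)$ converges to a limit that does not depend on $w$. Comparing two values of $w$ along a common sequence $z$ shows that $D_l$ is constant almost everywhere. ∎

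### Proof of Theorem 4

We use $\varphi$, $r$, $\rho$ and $N_0$ from the proof of Theorem 1, and write $r_t$ for $r$ shifted to time $t$. Put
$$\pi(v)=\mathrm{Leb}(K)\int_{z\in\mathcal C,\,|z|>v}\varphi(z)\,dz .$$
This function is continuous and tends to zero. For large $v$ it is at least a constant times $v^{-N_0}$. Choose $v=v_n$ with $|\mathcal T_n|\,\pi(v)=2k$. Then $v$ is at least a constant times $(n/k)^{1/N_0}$.

For $t\in\mathcal T_n$, let $M_t=(W_{t-1},W_t,W_{t+1})$ if $t$ is a return with $|W_{t-1}|>v$, and let $M_t$ be empty otherwise. The spacing of $\mathcal T_n$ makes all earlier marks $\mathcal G_{t-2}$-measurable. For a set $G$ of nonempty marks,
$$\mathbb P(M_t\in G\mid\mathcal G_{t-2})=\iint\varphi(z)\,\mathbb E\big[r_t(z,w)\,\mathbf 1_G\big(z,w,\Phi(w,H_{t+1})+\varepsilon_{t+1}\big)\,\big|\,\mathcal G_{t-2}\big]\,dz\,dw .$$

Replace $r_t$ by $1$, and give the remaining mass $1-\pi(v)$ to the empty mark. The resulting kernel depends only on $H$. Let $(M^*_t)$ be drawn from these kernels, independently given $H$. By (3), the expected distance between the two kernels at time $t$ is $O(\pi(v)v^{-\rho})$. Coupling the marks one at a time until they first differ gives
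$$\|\mathrm{Law}(M)-\mathrm{Law}(M^*)\|=O(kv^{-\rho})=O\big(k\,(k/n)^{\rho/N_0}\big).$$
This tends to zero if $c<\rho/(N_0+\rho)$.

In $M^*$, the number of nonempty marks is binomial with mean $2k$. It is therefore at least $k$ with probability tending to one. The occurrences and sizes $z$ of the marks are iid over $t$, and they are independent of $H$, of the uniform states $w$ and of the shocks. So the $k$ largest marks sit at times sampled uniformly without replacement, and they form the randomized experiment.

For the second part, let $b(\cdot)$ be the absolute regularity coefficients of $H$. Two of the times $t_r$ are within $\sqrt n$ of each other with probability $O(k^2/\sqrt n)$. Given times that are further apart, the law of $(H_{t_r+1})_{r\le k}$ is within $O(k\,b(\lfloor\sqrt n\rfloor))$ of the product of its marginals, by repeated use of the definition of $b$. Both errors vanish for small $c$. ∎

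### Proof of Consequence 2

By Theorem 4, we may work in the randomized experiment. Under $\mathsf H_0$, the $w^j_r$ are iid with law $F_j$ and independent of $(w^{-j}_r,y^i_r)_{r\le k}$. Given the latter variables, $T$ and $T^*$ are independent with the same law. The rejection probability is therefore at most $\alpha$.

For the power we may take iid pairs. Orthants form a Vapnik–Chervonenkis class, so $\mathbb E[T^*\mid\text{data}]=O(k^{-1/2})$ uniformly in the data. Under the alternative, $w^j$ is not independent of $(w^{-j},y^i)$. Hence for some $(x,y)$ the summands of $T$ have a nonzero mean, and $T$ is bounded away from zero in probability. By Markov's inequality, $\mathbb P(T^*\ge T\mid\text{data})\to0$ in probability. ∎

## Bibliography

Bai, S., Fang, F., Wang, T. (2025). Structural causal models for extremes: an approach based on exponent measures. arXiv:2508.00223.

Bodik, J., Pasche, O. C. (2024). Granger causality in extremes. arXiv:2407.09632.

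Bodik, J., Pawlas, Z., Paluš, M. (2024). Causality in extremes of time series. *Extremes* 27, 67–121. arXiv:2112.10858.

Bodik, J., Thams, N. (2026). Extreme proxies for causal identification: deconfounding with outliers. arXiv:2610.34002.

Bücher, A., Krali, M. (2026). Causal and conditional tail coefficients: asymptotics, inference and graph recovery. arXiv:2611.18225.

Candès, E., Fan, Y., Janson, L., Lv, J. (2018). Panning for gold: "model-X" knockoffs for high dimensional controlled variable selection. *J. R. Stat. Soc. B* 80, 551–577.

Chamberlain, G. (1986). Asymptotic efficiency in semi-parametric models with censoring. *J. Econometrics* 32, 189–218.

Dawid, A. P. (1973). Posterior expectations for large observations. *Biometrika* 60, 664–667.

D'Haultfœuille, X., Maurel, A. (2013). Another look at the identification at infinity of sample selection models. *Econometric Theory* 29, 213–224.

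Engelke, S., Gnecco, N., Röttger, F. (2025). Extremes of structural causal models. arXiv:2503.06536.

Geiger, P., Zhang, K., Gong, M., Janzing, D., Schölkopf, B. (2015). Causal inference by identification of vector autoregressive processes with hidden components. *ICML*. arXiv:1411.3972.

Gerhardus, A., Runge, J. (2020). High-recall causal discovery for autocorrelated time series with latent confounders. *NeurIPS* 33.

Gnecco, N., Meinshausen, N., Peters, J., Engelke, S. (2021). Causal discovery in heavy-tailed models. *Ann. Statist.* 49, 1755–1778.

Granger, C. W. J. (1969). Investigating causal relations by econometric models and cross-spectral methods. *Econometrica* 37, 424–438.

Hoyer, P. O., Shimizu, S., Kerminen, A. J., Palviainen, M. (2008). Estimation of causal effects using linear non-Gaussian causal models with hidden variables. *Int. J. Approx. Reason.* 49, 362–378.

Hu, Y., Shum, M. (2012). Nonparametric identification of dynamic models with unobserved state variables. *J. Econometrics* 171, 32–44.

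Leimenstoll, L., Schienle, M. (2026). Identification and inference for causal effects in extremes under general conditions. arXiv:2608.22957.

Newey, W. K., Powell, J. L., Vella, F. (1999). Nonparametric estimation of triangular simultaneous equations models. *Econometrica* 67, 565–603.

O'Hagan, A. (1979). On outlier rejection phenomena in Bayes inference. *J. R. Stat. Soc. B* 41, 358–367.

Pasche, O. C., Chavez-Demoulin, V., Davison, A. C. (2023). Causal modelling of heavy-tailed variables and confounders with application to river flow. *Extremes* 26, 573–594.

Pearl, J. (2009). *Causality*, 2nd ed. Cambridge University Press.

Rosenblatt, M. (1952). Remarks on a multivariate transformation. *Ann. Math. Statist.* 23, 470–472.

Thams, N., Søndergaard, R., Weichwald, S., Peters, J. (2024). Identifying causal effects using instrumental time series: nuisance IV and correcting for the past. *J. Mach. Learn. Res.* 25.

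Wang, R., Miao, W. (2024). Extreme-based causal effect identification and inference with endogenous exposures and a light-tailed error. arXiv:2408.06211.
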